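\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{{\boldsymbol{A}}}
\newcommand{\B}{{\boldsymbol{B}}}
\newcommand{\C}{{\boldsymbol{C}}}
\newcommand{\X}{{\boldsymbol{X}}}
\newcommand{\Y}{{\boldsymbol{Y}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\lo}[1]{\mathbf{#1}}
\newcommand{\ax}[1]{\textup{(}\mathsf{#1}\textup{)}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Di}{\Diamond}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Epimorphisms and Intuitionistic Modal Logics]{Epimorphisms and Beth Definability in Intuitionistic Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
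\keywords{Epimorphism, Beth definability, intuitionistic modal logic, Fischer Servi algebra, monadic Heyting algebra, G\"odel logic, one-variable fragment.}
\subjclass[2020]{Primary: 03B45, 03G25. Secondary: 03B55, 03C40, 06D20.}

\begin{document}

\begin{abstract}
The intuitionistic modal cube consists of the fifteen logics obtained from Fischer Servi's $\lo{IK}$ by adding some of the axioms $\mathsf{d},\mathsf{t},\mathsf{b},\mathsf{4},\mathsf{5}$. We prove that a logic of the cube has the Beth definability property iff it is Euclidean. Thus, $\lo{IK}$ and $\lo{IS4}$ lack the property, whereas $\lo{IS5}$, the one-variable fragment of intuitionistic predicate logic, has it despite lacking interpolation. The classification is unchanged over any canonical superintuitionistic base that is valid in the four-element chain, such as G\"odel logic. Over such a base, epimorphisms are surjective in the corresponding variety iff the logic is Euclidean and the base has finite depth. In particular, $\lo{IS5}$ has the finite Beth property, but not the infinite one.
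\end{abstract}

\maketitle

\section{Introduction}

A set of conditions may determine a proposition uniquely without supplying a formula for it. A logic has the \emph{Beth property} when this never happens, i.e., when its implicit definitions can all be made explicit \cite{Bet53}. For a logic algebraized by a variety, the question is one about epimorphisms. Their surjectivity (the \emph{ES property}) corresponds to a Beth property for arbitrarily many variables at once, and their surjectivity between finitely generated algebras (the \emph{weak ES property}) corresponds to the ordinary, finite one \cite{BH06}.

The usual route to Beth's theorem passes through Craig interpolation, but interpolation is not necessary for it. Kreisel \cite{Kre60} established the Beth property for every superintuitionistic logic, and Maksimova \cite{Mak92} did the same for the global consequence relation of every normal extension of $\lo{K4}$. The infinite Beth property is more fragile. It holds for the superintuitionistic logics of finite depth \cite{BMR17} (see \cite{MRW} for a generalization to residuated structures), but it fails for a continuum of others \cite{MW20}.

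This paper concerns logics that are both intuitionistic and modal. The basic one is Fischer Servi's $\lo{IK}$ \cite{FS84,PS86,Sim94}. Adding axioms for seriality, reflexivity, symmetry, transitivity or the Euclidean law, we obtain the fifteen logics of the \emph{intuitionistic modal cube}. The strongest of these, $\lo{IS5}$, is also known as $\lo{MIPC}$. It axiomatizes the one-variable fragment of intuitionistic predicate logic \cite{Bul66}, and its models are the monadic Heyting algebras \cite{Bez98}.

The classical counterparts of all fifteen logics have Craig interpolation (see \cite{FK15}), and hence the Beth property. Intuitionistically, that route is closed. Almeida, N.\ Bezhanishvili and Lemal \cite{ABL26} recently refuted interpolation for $\lo{IK}$, $\lo{IT}$, $\lo{IK4}$ and $\lo{IS4}$, and they report an unpublished refutation for $\lo{IS5}$ by G.\ Bezhanishvili and Marx. These results leave definability undecided. Luppi \cite{Lup02} compared Beth and interpolation properties for certain intuitionistic modal logics, and found an extension of a logic of $\lo{S4}$-type without the Beth property. We know of no earlier determination of the property for a logic of the cube.

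Our main result (Theorem~\ref{thm:main}) settles the matter for all fifteen. The six Euclidean logics have the Beth property, and the other nine do not. Transitivity, which suffices classically, is therefore no longer enough: a frame with six points refutes the property for $\lo{IK}$, $\lo{IK4}$ and $\lo{IS4}$ at once. The same classification holds when intuitionistic logic is replaced by any canonical extension that is valid in the four-element chain. Over such a base, the infinite Beth property holds exactly when the modal logic is Euclidean and the base has finite depth.

Blok and Hoogland's conjecture that the finite and infinite Beth properties differ was confirmed in \cite{BMR17} by a variety constructed for the purpose. It turns out that $\lo{IS5}$ already separates them. Section~\ref{sec:further} deduces Beth's theorem for the one-variable fragments of intuitionistic and G\"odel predicate logic, and shows that the local and projective Beth properties fail throughout the cube.

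\medskip
\noindent{\bf Notation.}
In a poset, $\up x=\{y: x\leq y\}$, and an \emph{up-set} is a union of sets of this form. For a binary relation $R$, we write $R[x]=\{y: xRy\}$ and $R[U]=\bigcup_{x\in U}R[x]$. The universe of an algebra $\A$ is $A$. Prime filters are proper, and are ordered by inclusion.

\section{Epimorphisms}

Let $\K$ be a variety, and $\A$ a subalgebra of $\B\in\K$. We call $\A$ \emph{$\K$-epic} in $\B$ if any two homomorphisms from $\B$ into a member of $\K$ that agree on $A$ are equal.

The variety $\K$ has the \emph{ES property} if no $\B\in\K$ has a $\K$-epic proper subalgebra. It has the \emph{weak ES property} if no $\B\in\K$ has a $\K$-epic proper subalgebra $\A$ such that $\B$ is generated by $A$ and one further element. See \cite[Section~3]{CKM} for the equivalence with the formulation in the introduction.

\begin{lemma}\label{lem:image}
If\/ $\A$ is $\K$-epic in $\B$, and $h\colon\B\to\C$ is a surjective homomorphism, then $h[\A]$ is $\K$-epic in $\C$.
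\end{lemma}

\begin{proof}
If $f$ and $g$ agree on $h[A]$, then $f\circ h$ and $g\circ h$ agree on $A$. So $f\circ h=g\circ h$, whence $f=g$.
\end{proof}

\section{Fischer Servi Algebras}

\begin{definition}
An \emph{FS-algebra} is a Heyting algebra with unary operations $\Box$ and $\Di$, such that $\Box$ preserves finite meets (including $1$), $\Di$ preserves finite joins (including $0$), and
\begin{align}
\Box a\wedge\Di b&\leq\Di(a\wedge b),\label{fs1}\\
\Di a\to\Box b&\leq\Box(a\to b).\label{fs2}
\end{align}
\end{definition}

In an FS-algebra,
\begin{equation}\label{boxeq}
\text{if $\Box(a\leftrightarrow b)=1$, then $\Box a=\Box b$ and $\Di a=\Di b$.}
\end{equation}
A \emph{modal filter} is a lattice filter closed under $\Box$. The congruences of an FS-algebra $\B$ correspond to its modal filters $F$, where $a$ and $b$ are identified in $\B/F$ iff $a\leftrightarrow b\in F$ (see \cite[Section~3]{ABL26}).

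The formulas valid in all FS-algebras make up $\lo{IK}$. By a \emph{logic}, we mean an extension $\LL$ of $\lo{IK}$ closed under substitution, modus ponens and necessitation. Its variety of FS-algebras is denoted by $\K(\LL)$. We write $\Gamma\vdash_\LL\varphi$ if, in members of $\K(\LL)$, every valuation giving the formulas of $\Gamma$ the value $1$ does the same for $\varphi$. This is the global consequence relation of $\LL$.

The axioms of the cube correspond to the following laws:
\[
\begin{array}{ll}
\ax{d}\ \ \Box a\leq\Di a; & \ax{4}\ \ \Box a\leq\Box\Box a\text{ and }\Di\Di a\leq\Di a;\\[2pt]
\ax{t}\ \ \Box a\leq a\leq\Di a; & \ax{5}\ \ \Di\Box a\leq\Box a\text{ and }\Di a\leq\Box\Di a;\\[2pt]
\ax{b}\ \ \Di\Box a\leq a\leq\Box\Di a.\quad &
\end{array}
\]
A logic of the cube is \emph{Euclidean} if $\ax{5}$ holds in its variety. The Euclidean ones are
\[
\lo{IK5},\ \lo{ID5},\ \lo{IK45},\ \lo{ID45},\ \lo{IKB5},\ \lo{IS5}.
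\]
The others are $\lo{IK}$, $\lo{ID}$, $\lo{IT}$, $\lo{IK4}$, $\lo{ID4}$, $\lo{IS4}$, which are contained in $\lo{IS4}$, and $\lo{IKB}$, $\lo{IDB}$, $\lo{ITB}$, which are contained in $\lo{ITB}$. Here, $\lo{IS4}$, $\lo{ITB}$ and $\lo{IS5}$ add $\ax{4}$, $\ax{b}$ and $\ax{5}$, respectively, to $\ax{t}$.

For a superintuitionistic logic $\Lambda$, the least logic containing $\LL$ and $\Lambda$ is denoted by $\LL+\Lambda$.

\begin{definition}
A formula $\varphi(\bar p,q)$ \emph{implicitly defines} $q$ in $\LL$ if
\[
\varphi(\bar p,q),\ \varphi(\bar p,q')\vdash_\LL q\leftrightarrow q'.
\]
We say that $\LL$ has the \emph{Beth property} if, whenever this happens, there is a formula $\psi(\bar p)$ such that $\varphi(\bar p,q)\vdash_\LL q\leftrightarrow\psi(\bar p)$.
\end{definition}

The \emph{infinite Beth property} is the corresponding demand when $\varphi$ is replaced by any set of formulas, and $\bar p$ and $q$ by any sets of variables. The next result specializes \cite[Theorems~3.12, 3.14, 3.17]{BH06}.

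\begin{theorem}[Blok and Hoogland]\label{thm:bridge}
A logic $\LL$ has the Beth property iff\/ $\K(\LL)$ has the weak ES property. It has the infinite Beth property iff\/ $\K(\LL)$ has the ES property.
\end{theorem}

\section{Frames}

A \emph{frame} $\X=\langle X;\leq,R\rangle$ is a poset with a binary relation, such that
\begin{enumerate}
\item[(F1)] if $x\leq x'$ and $xRy$, then $x'Ry'$ for some $y'\geq y$;
\item[(F2)] if $xRy$ and $y\leq y'$, then $x'Ry'$ for some $x'\geq x$.
\end{enumerate}
For symmetric $R$, the two conditions are equivalent. The up-sets of a frame $\X$ form an FS-algebra $\X^+$, where
\[
\Box U=\{x:R[\up x]\subseteq U\}\quad\text{and}\quad\Di U=\{x:R[x]\cap U\neq\emptyset\}.
\]

Conversely, the prime filters of an FS-algebra $\B$ form a frame $\B_*$, where $xRy$ iff, for all $c\in B$,
\[
\Box c\in x\ \Longrightarrow\ c\in y\qquad\text{and}\qquad c\in y\ \Longrightarrow\ \Di c\in x.
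\]
The map $c\mapsto\{x:c\in x\}$ embeds $\B$ into $(\B_*)^+$.

The laws $\ax{d}$, $\ax{t}$, $\ax{b}$, $\ax{4}$, $\ax{5}$ match the demands that $R$ be serial, reflexive, symmetric, transitive and Euclidean, respectively. That is, if $\X$ has one of these properties, then $\X^+$ satisfies the matching law, and if $\B$ satisfies the law, then $\B_*$ has the property. For all of this, see \cite{Pal04,PS86} and \cite[Section~3.3]{Sim94}.

A superintuitionistic logic $\Lambda$ is \emph{canonical} if it is valid in the poset of prime filters of each Heyting algebra that validates it. Examples are intuitionistic logic, the logic of weak excluded middle, G\"odel logic $\lo{LC}$, and all tabular logics. The validity of $\Lambda$ in a poset depends only on the principal up-sets of that poset.

A Heyting algebra (or FS-algebra) has \emph{finite depth} if the lengths of its chains of prime filters have a finite bound. We say that $\Lambda$ has \emph{finite depth} if one bound serves for all of its algebras. Otherwise, $\Lambda$ is valid in all finite chains, so $\Lambda\subseteq\lo{LC}$; see \cite{CZ97,GM05}.

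In our counterexamples, subalgebras will arise from partitions. A subset of a partitioned frame is \emph{saturated} if it is a union of blocks. The following is immediate from the definitions of the operations.

\begin{lemma}\label{lem:sat}
Let a frame $\X$ be partitioned so that, whenever $x,y$ belong to the same block, $\up x$ and $\up y$ meet the same blocks, and so do $R[\up x]$ and $R[\up y]$. Then the saturated up-sets are closed under the Heyting operations and $\Box$. If, for all such $x,y$, the sets $R[x]$ and $R[y]$ also meet the same blocks, then the saturated up-sets are closed under $\Di$.
\end{lemma}

\section{Traces of Prime Filters}

In this section, $\A$ is a subalgebra of a Heyting algebra $\B$. The \emph{trace} of a prime filter $x$ of $\B$ is $x\cap A$. A pair of prime filters is \emph{matched} if its components have the same trace. Pairs are ordered componentwise. We use the following part of Esakia duality \cite{Esa19}:
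\begin{equation}\label{lift}
\begin{minipage}{0.8\textwidth}
every prime filter of $\A$ that contains the trace of $x$ is the trace of some prime filter $y\supseteq x$ of $\B$.
\end{minipage}
\end{equation}
As every prime filter of $\A$ is a trace, it follows that $\A$ has finite depth if $\B$ does.

\begin{lemma}\label{lem:pair}
If $b\in B\setminus A$, then $b\in x_1\setminus x_0$ for some matched pair $\langle x_0,x_1\rangle$.
\end{lemma}

\begin{proof}
The ideal of $\B$ generated by $\{a\in A:a\leq b\}$ omits $b$, so it is disjoint from some prime filter $x$ containing $b$. No element of $x\cap A$ lies below $b$, so some prime filter $x_0$ contains $x\cap A$ and omits $b$. By (\ref{lift}), $x$ extends to a prime filter $x_1$ with the same trace as $x_0$.
\end{proof}

The finite depth case of the next lemma is known. It comes from the proofs of epimorphism-surjectivity in \cite{BMR17} and \cite{MRW}; see especially Claim~2 of the latter. The other case is a dual form of Kreisel's theorem.

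\begin{lemma}\label{lem:twins}
Let $A\neq B$. Suppose that $\B$ has finite depth, or that it is generated by $A\cup\{b\}$ for some $b$. Then there is a matched pair $\langle x_0,x_1\rangle$, with $x_0\neq x_1$, such that
\begin{equation}\label{twin}
\up x_1=\{x_1\}\cup(\up x_0\setminus\{x_0\})
\end{equation}
in the poset of prime filters of $\B$.
\end{lemma}

\begin{proof}
We first find a matched pair $\langle x_0,x_1\rangle$, with $x_1\not\subseteq x_0$, such that
\begin{equation}\label{above}
\text{every matched pair strictly above $\langle x_0,x_1\rangle$ has equal components.}
\end{equation}
If $\B$ has finite depth, take a maximal matched pair with distinct components, and interchange the components if necessary. Such a pair exists by Lemma~\ref{lem:pair}.

Suppose instead that $A\cup\{b\}$ generates $\B$. By Lemma~\ref{lem:pair}, there are matched pairs $\langle x_0,x_1\rangle$ with $b\in x_1\setminus x_0$. They are closed under unions of non-empty chains, so we may choose a maximal one. Let $Z$ be the set of matched pairs strictly above it. Let $M$ be the set of all $c\in B$ such that $c\in y_0\Leftrightarrow c\in y_1$ for every $\langle y_0,y_1\rangle\in Z$. Then $A\subseteq M$. Also $b\in M$: for each such pair, $b\in y_1$, and so $b\in y_0$ by maximality.

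Clearly, $M$ is closed under $\wedge$ and $\vee$. Let $c,d\in M$ and $\langle y_0,y_1\rangle\in Z$, with $c\to d\notin y_0$. Some prime filter $z_0\supseteq y_0$ contains $c$ and omits $d$. By (\ref{lift}), $z_0$ is matched with some $z_1\supseteq y_1$. Then $\langle z_0,z_1\rangle\in Z$, so $z_1$ contains $c$ and omits $d$, whence $c\to d\notin y_1$. The converse is symmetrical, so $c\to d\in M$. Thus $M=B$, which gives (\ref{above}).

It remains to derive (\ref{twin}). If $y\supsetneq x_0$, then $y$ is matched with some $y'\supseteq x_1$, by (\ref{lift}), and $y=y'$, by (\ref{above}). So $y\supseteq x_1$. Likewise, if $y\supsetneq x_1$, then $y\supseteq x_0$, and $y\neq x_0$ because $x_1\not\subseteq x_0$.
\end{proof}

\section{Covered Filters}

In this section, $\K$ is a variety of FS-algebras, and $\A$ is a $\K$-epic subalgebra of $\B\in\K$.

\begin{definition}
A modal filter $F$ of $\B$ is \emph{covered} if, for each $c\in B$, there exists $a\in A$ with $a\leftrightarrow c\in F$.
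\end{definition}

Thus, $F$ is covered iff the canonical map $\B\to\B/F$ sends $A$ onto its co-domain. The retraction argument in the next proof, and the use of maximal uncovered filters, adapt the method of \emph{full} subalgebras from \cite[Section~3]{CKM}. A related retraction concludes the main proof in \cite{MRW}.

\begin{lemma}\label{lem:covered}
Let $F$ be a covered modal filter of $\B$.
\begin{enumerate}
\item[(i)] Each element of $F$ has a lower bound in $A\cap F$.
\item[(ii)] If $\langle x,y\rangle$ is a matched pair and $F\subseteq x$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bounds in $\B$ of elements of $A\cap F$ form a modal filter $G$. For $c\in B$, define $r(c)=a/G$, where $a\in A$ and $a\leftrightarrow c\in F$. If $a'$ is another such element, then $a\leftrightarrow a'\in A\cap F\subseteq G$. So $r\colon\B\to\B/G$ is well defined, and it is a homomorphism. It agrees on $A$ with the canonical surjection, and therefore equals it. For $c\in F$, we get $c/G=r(c)=1/G$, i.e., $c\in G$.

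(ii) As $A\cap F\subseteq y$, we have $F\subseteq y$, by (i). Given $c\in B$, choose $a\in A$ with $a\leftrightarrow c\in F$. Then $c\in x$ iff $a\in x$, iff $a\in y$, iff $c\in y$.
\end{proof}

Suppose now that $\B$ satisfies $\ax{t}$ and $\ax{5}$. An element $u$ is \emph{closed} if $\Box u=u$. We recall some standard facts about monadic Heyting algebras \cite{Bez98}.
\begin{itemize}
\item All elements $\Box c$ and $\Di c$ are closed.
\item The closed elements form a subalgebra of $\B$.
\item In $\B_*$, we have $xRy$ iff $x$ and $y$ contain the same closed elements.
\item For a prime filter $x$, the filter $F_x$ generated by the closed elements of $x$ is the largest modal filter contained in $x$.
\end{itemize}

\begin{lemma}\label{lem:max}
Let $\B$ satisfy $\ax{t}$ and $\ax{5}$, with $A\neq B$. Suppose that $\B$ has finite depth, or that it is generated by $A\cup\{b\}$ for some $b$. Then $\B$ has a maximal uncovered modal filter.
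\end{lemma}

\begin{proof}
The filter $\{1\}$ is uncovered. If $A\cup\{b\}$ generates $\B$, then a modal filter is covered iff it contains $a\leftrightarrow b$ for some $a\in A$, so Zorn's Lemma applies.

Suppose $\B$ has finite depth, and let $F$ be an uncovered modal filter. Applying Lemma~\ref{lem:pair} in $\B/F$, we obtain distinct prime filters $x,y\supseteq F$ of $\B$ with the same trace. By Lemma~\ref{lem:covered}(ii), $F_x$ is uncovered, and $F\subseteq F_x$. So every uncovered modal filter extends to an uncovered one of the form $F_x$.

The closed elements of $x$ form a prime filter of the algebra of closed elements, and that algebra has finite depth. Hence, there is a maximal uncovered filter among those of the form $F_x$. By the previous paragraph, it is maximal among all uncovered modal filters.
\end{proof}

\section{The Euclidean Logics}

We come to the positive half of the classification.

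\begin{theorem}\label{thm:pos}
Let $\LL$ be a Euclidean logic of the cube, and $\Lambda$ a canonical superintuitionistic logic. Then $\K(\LL+\Lambda)$ has the weak ES property. If $\Lambda$ has finite depth, then $\K(\LL+\Lambda)$ has the ES property.
\end{theorem}

We prove both assertions together, in three claims and a final construction. Let $\K=\K(\LL+\Lambda)$. If either assertion fails, then there are $\B\in\K$ and a $\K$-epic proper subalgebra $\A$ of $\B$, such that
\begin{equation}\label{small}
\text{$\B$ has finite depth or is generated by $A\cup\{b\}$ for some $b$.}
\end{equation}
By Lemma~\ref{lem:image}, these assumptions persist when we factor by an uncovered modal filter, replacing $\A$ by its image.

The aim is to add one point to $\B_*$, in such a way that the enlarged frame can be retracted onto $\B_*$ in two different ways that $\A$ cannot distinguish. Let
\[
N=\{c\in B:\Box c=1\}.
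\]
This is a modal filter of $\B$.

\begin{claim}\label{cl:cases}
We may assume that one of the following holds:
\begin{enumerate}
\item[(A)] $N$ is covered;
\item[(B)] $\B$ satisfies $\ax{t}$, and every modal filter other than $\{1\}$ is covered.
\end{enumerate}
\end{claim}

\begin{proof}
By (\ref{fs2}) and $\ax{5}$, for all $c\in B$,
\[
\Box(\Box c\to c)\geq\Di\Box c\to\Box c=1\quad\text{and}\quad\Box(c\to\Di c)\geq\Di c\to\Box\Di c=1.
\]
So $\B/N$ satisfies $\ax{t}$. If $N$ is not covered, pass to $\B/N$, and then factor by the filter supplied by Lemma~\ref{lem:max}. This achieves (B).
\end{proof}

\begin{claim}\label{cl:values}
For all $c\in B$, we have $\Box c,\Di c\in A$.
\end{claim}

\begin{proof}
In Case~(A), $\Box(a\leftrightarrow c)=1$ for some $a\in A$, and (\ref{boxeq}) applies.

In Case~(B), it suffices to show that each closed element $u\neq 1$ belongs to $A$. The filter $\up u$ is modal, and so it is covered. By Lemma~\ref{lem:covered}(i), $u\leq a\leq u$ for some $a\in A$.
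\end{proof}

By Claim~\ref{cl:values}, every Heyting subalgebra of $\B$ that contains $A$ is closed under $\Box$ and $\Di$. So (\ref{small}) remains true of the Heyting reducts. Let $\langle x_0,x_1\rangle$ be the matched pair given by Lemma~\ref{lem:twins}, and write $\B_*=\X=\langle X;\subseteq,R\rangle$.

\begin{claim}\label{cl:R}
For all $y\in X$, we have $x_0Ry$ iff $x_1Ry$, and also $yRx_0$ iff $yRx_1$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:values}, $x_0$ and $x_1$ contain the same elements of the forms $\Box c$ and $\Di c$. This gives the first equivalence. In Case~(B), $R$ is symmetric, so the second follows.

In Case~(A), if $yRx_i$ for some $i$, then $N\subseteq x_i$, by the definition of $R$. Lemma~\ref{lem:covered}(ii) would then give $x_0=x_1$. So both sides of the second equivalence are false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $Y=X\cup\{z\}$, where $z\notin X$. Extend the order of $X$ to $Y$ by letting the strict upper bounds of $z$ be those of $x_0$, and giving $z$ no strict lower bound.

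For $i\in\{0,1\}$, let $g_i\colon Y\to X$ fix each element of $X$ and send $z$ to $x_i$. By (\ref{twin}),
\begin{equation}\label{pmor}
g_i[\up u]=\up g_i(u)\quad\text{for all $u\in Y$.}
\end{equation}
By Claim~\ref{cl:R}, the conditions $g_0(u)Rg_0(v)$ and $g_1(u)Rg_1(v)$ are equivalent, for all $u,v\in Y$. (For $u=v=z$, use both parts of the claim.) Write $uSv$ when they hold. As $g_i$ is surjective,
\begin{equation}\label{smor}
g_i[S[u]]=R[g_i(u)]\quad\text{for all $u\in Y$.}
\end{equation}

We check that $\Y=\langle Y;\leq,S\rangle$ is a frame. Let $u\leq u'$ and $uSv$. By (F1) in $\X$, there exists $x\supseteq g_0(v)$ with $g_0(u')Rx$. By (\ref{pmor}), $x=g_0(v')$ for some $v'\geq v$, and then $u'Sv'$. Next, let $uSv$ and $v\leq v'$. By (F2) in $\X$, there exists $x\supseteq g_0(u)$ with $xRg_0(v')$. Again, $x=g_0(u')$ for some $u'\geq u$, and then $u'Sv'$.

Being the inverse image of $R$ under a surjection, $S$ is serial, reflexive, symmetric, transitive or Euclidean whenever $R$ is. So $\Y^+$ validates $\LL$. Also, $\Lambda$ is valid in $\X$, by canonicity, and each principal up-set of $\Y$ is order-isomorphic to one of $\X$. Therefore, $\Y^+\in\K$.

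By (\ref{pmor}) and (\ref{smor}), $U\mapsto g_i^{-1}[U]$ is a homomorphism from $\X^+$ to $\Y^+$. Consequently,
\[
h_i(c)=\{u\in Y:c\in g_i(u)\}\qquad(i=0,1)
\]
defines two homomorphisms from $\B$ to $\Y^+$. They agree on $A$, because $x_0$ and $x_1$ have the same trace. They are distinct, because $x_0\neq x_1$. This contradicts the assumption that $\A$ is $\K$-epic in $\B$.
\end{proof}

\section{The Non-Euclidean Logics}

The counterexamples in this section rest on a single scheme of implicit definition. Let $\bar p$ be the list of variables $C,D,E,T,V$, and let
\[
\rho(q)=\Di q\wedge(\Di(q\wedge V)\to T).
\]
For a formula $\tau(w)$ in the variables $\bar p,w$, let $\varphi_\tau(\bar p,q)$ be
\[
(V\vee q)\ \wedge\ (T\to\Di q)\ \wedge\ \bigl(q\leftrightarrow\tau(\rho(q))\bigr)\ \wedge\ \bigl(q\leftrightarrow\tau(\Di q)\bigr).
\]

\begin{lemma}\label{lem:unique}
If $\tau(w)$ is isotone in $w$ in all FS-algebras, then $\varphi_\tau$ implicitly defines $q$ in $\lo{IK}$.
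\end{lemma}

\begin{proof}
Suppose that $\varphi_\tau(\bar p,q)=\varphi_\tau(\bar p,q')=1$ in an FS-algebra. As $V\vee q'=1$, we have $q\leq(q\wedge V)\vee q'$, and so $\Di q\leq\Di(q\wedge V)\vee\Di q'$. Therefore,
\[
\rho(q)\leq T\vee\Di q'=\Di q'.
\]
It follows that $q=\tau(\rho(q))\leq\tau(\Di q')=q'$. By symmetry, $q=q'$.
\end{proof}

In each of the next two examples, we exhibit a partitioned frame whose saturated up-sets form a subalgebra. The variables $\bar p$ receive saturated values, $q$ receives an unsaturated value, and $\varphi_\tau$ takes the value $1$. We do not distinguish notationally between variables and their values.

\begin{example}\label{ex:trans}
Let $X_1=\{c,c_0,c_1,d,d_0,d_1\}$. The greatest element is $c$, and the only other strict inequality is $d_1<d$. Assign ranks as follows, and let $xRy$ mean that the rank of $x$ is at least that of $y$.
\[
\begin{array}{c|ccccc}
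\text{point}&c_0,\ d_0&d_1&c_1&d&c\\ \hline
\text{rank}&0&1&2&3&4
\end{array}
\]
Then $R$ is reflexive and transitive. Condition (F1) holds with $y'=y$, as rank is isotone, and (F2) holds with $x'=c$. So we have a frame $\X_1$ for $\lo{IS4}$.

Take the blocks $\{c\}$, $\{c_0,c_1\}$, $\{d,d_0\}$, $\{d_1\}$. Points in the same block have principal up-sets that meet the same blocks, and $R[\up x]=X_1$ for all $x$. So the first part of Lemma~\ref{lem:sat} applies. Moreover, $\Di\{c\}=\{c\}$, while every other non-empty saturated up-set contains a point of rank $0$ and is sent by $\Di$ to $X_1$. Thus, the saturated up-sets form a subalgebra of $\X_1^+$.

Let
\[
C=\{c,c_0,c_1\},\quad D=\{c,d,d_0,d_1\},\quad T=\{c\},\quad V=X_1\setminus\{d_1\}.
\]
(The variable $E$ will not occur.) Let $q=\{c,d,d_1\}$, which is not saturated, and let
\[
\tau(w)=D\wedge\bigl(V\to\Di(C\wedge w)\bigr).
\]
We have $\Di q=\{c,c_1,d,d_1\}$ and $\Di(q\cap V)=\{c,d\}$, whence $\rho(q)=\{c,c_1\}$. For both $w=\rho(q)$ and $w=\Di q$, therefore, $C\cap w=\{c,c_1\}$ and $\Di(C\cap w)=\{c,c_1,d\}$, so $\tau(w)=q$. As $V\cup q=X_1$ and $T\subseteq\Di q$, the value of $\varphi_\tau$ is $1$.
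\end{example}

\begin{example}\label{ex:sym}
Let $X_2$ be the disjoint union of
\[
C=\{c,c_0,c_1,c_2\},\quad D=\{d,d_0,d_1\},\quad E=\{e,e_0\}.
\]
The only strict inequalities are $c_i<c$, $d_i<d$ and $e_0<e$. Define $R$ by
\[
\begin{array}{ll}
R[c]=\{c,d,d_0,d_1,e,e_0\},\quad & R[d]=\{d,c,c_2,e\},\\
R[c_0]=\{c_0,d_0,e_0\}, & R[d_0]=\{d_0,c,c_0,c_1,e_0\},\\
R[c_1]=\{c_1,d_0,d_1,e\}, & R[d_1]=\{d_1,c,c_1\},\\
R[c_2]=\{c_2,d,e_0\}, & R[e]=\{e,c,c_1,d\},\\
& R[e_0]=\{e_0,c,c_0,c_2,d_0\}.
\end{array}
\]
This relation is reflexive and symmetric. If $x<x'$, then $x'$ is one of the maximal points $c,d,e$, and these are all $R$-related. Since every point lies below one of them, (F1) holds. So we have a frame $\X_2$ for $\lo{ITB}$.

Take the blocks $\{c\}$, $\{c_0,c_1,c_2\}$, $\{d,d_0\}$, $\{d_1\}$, $\{e,e_0\}$. Again, points in the same block have principal up-sets that meet the same blocks. The set $R[\up x]$ meets all five blocks when $x\in\{c_0,c_1,c_2\}$, and all except $\{d_1\}$ when $x\in\{d,d_0,e,e_0\}$. So the first part of Lemma~\ref{lem:sat} applies.

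Let $T=\{c\}$ and $V=X_2\setminus\{d_1\}$. Every saturated up-set is a union of some of $T$, $C$, $\{d,d_0\}$, $D$, $E$, and
\[
\Di T=T\cup D\cup E,\qquad \Di C=\Di D=X_2,\qquad \Di\{d,d_0\}=\Di E=V.
\]
Thus, the saturated up-sets form a subalgebra of $\X_2^+$.

Let $q=\{d,d_1\}$, which is not saturated, and let
\[
\tau(w)=D\wedge\bigl(V\to\Di(E\wedge\Box(C\to w))\bigr).
\]
We have $\Di q=\{c,c_1,c_2,d,d_1,e\}$ and $\Di(q\cap V)=\{c,c_2,d,e\}$, whence $\rho(q)=\{c,c_1\}$. Both $w=\rho(q)$ and $w=\Di q$ contain $c,c_1$ and omit $c_0$, so in both cases $E\cap\Box(C\to w)=\{e\}$. Since $\Di\{e\}=\{c,c_1,d,e\}$, we get $\tau(w)=q$. Once more, $V\cup q=X_2$ and $T\subseteq\Di q$, so the value of $\varphi_\tau$ is $1$.
\end{example}

\begin{theorem}\label{thm:neg}
Let $\Lambda$ be the superintuitionistic logic of the four-element chain. No logic contained in $\lo{IS4}+\Lambda$ or in $\lo{ITB}+\Lambda$ has the Beth property.
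\end{theorem}

\begin{proof}
The principal up-sets of $\X_1$ and $\X_2$ are chains with at most three points, so both frames validate $\Lambda$. If $\LL$ is a logic as in the statement, then $\X_i^+\in\K(\LL)$ for some $i\in\{1,2\}$. The corresponding formula $\tau(w)$ is isotone in $w$, so $\varphi_\tau$ implicitly defines $q$ in $\LL$, by Lemma~\ref{lem:unique}.

Suppose $\varphi_\tau\vdash_\LL q\leftrightarrow\psi(\bar p)$. Under the valuation in $\X_i^+$ given above, $q$ and $\psi(\bar p)$ then have the same value. This is impossible, as the value of $\psi(\bar p)$ is saturated and that of $q$ is not.
\end{proof}

\section{Infinite Depth}

It remains to refute the ES property for Euclidean logics over a base of infinite depth. The next lemma expresses equationally the kind of obstruction to amalgamation that was found in \cite{ABL26}. We shall stack infinitely many such obstructions, as was done with different ones in \cite{BMR17,MW20}. Define
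\[
\sigma(a,w)=(a\to\Box w)\wedge(\Di w\to a)\quad\text{and}\quad\delta(a,k,w)=\Di(k\wedge(w\to a)).
\]

\begin{lemma}\label{lem:sigma}
Every FS-algebra satisfies
\[
\sigma(a,w)\wedge\sigma(a,w')\wedge\delta(a,k,w)\leq\delta(a,k,w').
\]
\end{lemma}

\begin{proof}
By (\ref{fs2}),
\[
\sigma(a,w)\wedge\sigma(a,w')\leq(\Di w'\to a)\wedge(a\to\Box w)\leq\Di w'\to\Box w\leq\Box(w'\to w).
\]
Now apply (\ref{fs1}), noting that $(w'\to w)\wedge(w\to a)\leq w'\to a$.
\end{proof}

Let $\chi(h,u,a,k,w,q)$ be the formula
\[
\bigl(h\to(u\vee\sigma(a,w))\bigr)\wedge\bigl(q\leftrightarrow\delta(a,k,w)\bigr)\wedge(u\to q)\wedge\bigl(q\leftrightarrow\Di(h\wedge q)\bigr).
\]

\begin{corollary}\label{cor:chi}
In an FS-algebra, if $\chi(h,u,a,k,w,q)$ and $\chi(h,u,a,k,w',q')$ are both $1$, then $q=q'$.
\end{corollary}

\begin{proof}
By distributivity and Lemma~\ref{lem:sigma},
\[
h\wedge q\leq u\vee\bigl(\sigma(a,w)\wedge\sigma(a,w')\wedge\delta(a,k,w)\bigr)\leq u\vee q'=q'.
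\]
So $q=\Di(h\wedge q)\leq\Di(h\wedge q')=q'$, and symmetry completes the proof.
\end{proof}

We now construct a frame $\X_3$. For each $n\in\omega$, it has eight points of \emph{index} $n$, arranged in two rows and three columns:
\[
\begin{array}{c|c|c|c}
&\alpha_n&\beta_n&\gamma_n\\ \hline
E_n&s_n,\ l_n&m_n&y_n\\ \hline
E'_n&l'_n&s'_n&y'_n,\ z_n
\end{array}
\]
The partial order is generated by
\begin{gather*}
s_n<s'_n<s_{n+1},\qquad m_n<s'_n,\qquad l_n<l'_n<s'_n,\\
y_n<y'_n<l_{n+1},\qquad z_n<s_{n+1}.
\end{gather*}
Each point has just one immediate successor, so all principal up-sets are chains. Let $R$ be the equivalence relation whose classes are the rows.

List the rows as $E_0,E'_0,E_1,E'_1,\dots$. The up-set of a point meets every later row, and no earlier one. This gives (F1), so $\X_3$ is a frame for $\lo{IS5}+\lo{LC}$.

Take the columns $\alpha_n,\beta_n,\gamma_n$ $(n\in\omega)$ as blocks. For $x$ of index $n$, the set $R[x]$ meets exactly $\alpha_n$, $\beta_n$ and $\gamma_n$. The blocks met by $\up x$ are the block of $x$, all $\alpha_j$ and $\beta_j$ with $j>n$, and (when $x\in\alpha_n$) the block $\beta_n$. So the blocks met by $R[x]$, by $\up x$ and by $R[\up x]$ depend only on the block of $x$. By Lemma~\ref{lem:sat}, the saturated up-sets form a subalgebra $\A$ of $\X_3^+$.

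Let $U_n$ be the set of points of index greater than $n$. The up-sets
\[
U_n,\qquad P_n=\beta_n\cup U_n,\qquad G_n=\gamma_n\cup U_n,\qquad H=\textstyle\bigcup_{j\in\omega}(\alpha_j\cup\beta_j)
\]
belong to $A$, but the up-sets $W_n=E'_n\cup U_n$ do not.

\begin{lemma}\label{lem:tower}
In $\X_3^+$, we have $\chi(H,U_n,P_{n+1},G_n,W_{n+1},W_n)=1$ for all $n\in\omega$.
\end{lemma}

\begin{proof}
As $W_{n+1}$ is a union of rows, it is fixed by $\Box$ and $\Di$. So $\sigma(P_{n+1},W_{n+1})=P_{n+1}\leftrightarrow W_{n+1}$. The sets $P_{n+1}$ and $W_{n+1}$ differ only at $m_{n+1}$, $l'_{n+1}$, $y'_{n+1}$ and $z_{n+1}$. None of these lies above a point of $H$ with index at most $n$. Therefore, $H\subseteq U_n\cup\sigma(P_{n+1},W_{n+1})$.

Next, $W_{n+1}\to P_{n+1}$ consists of the points that lie below none of $l'_{n+1}$, $y'_{n+1}$, $z_{n+1}$. Hence,
\[
G_n\cap(W_{n+1}\to P_{n+1})=\{z_n,\,s_{n+1},\,m_{n+1},\,s'_{n+1}\}\cup U_{n+1}.
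\]
The union of the rows that meet this set is $W_n$, so $\delta(P_{n+1},G_n,W_{n+1})=W_n$.

Finally, $U_n\subseteq W_n$, and $\Di(H\cap W_n)=W_n$ because $H$ meets every row.
\end{proof}

\begin{theorem}\label{thm:tower}
If a logic $\LL$ is contained in $\lo{IS5}+\lo{LC}$, then $\K(\LL)$ lacks the ES property.
\end{theorem}

\begin{proof}
Let $\B$ be the subalgebra of $\X_3^+$ generated by $A\cup\{W_n:n\in\omega\}$. Then $\B\in\K(\LL)$, and $\A$ is a proper subalgebra of $\B$. If two homomorphisms from $\B$ into an FS-algebra agree on $A$, then they agree at each $W_n$, by Lemma~\ref{lem:tower} and Corollary~\ref{cor:chi}. So they are equal.
\end{proof}

The classification can now be assembled.

\begin{theorem}\label{thm:main}
Let $\LL$ be one of the fifteen logics of the intuitionistic modal cube. Let $\Lambda$ be a canonical superintuitionistic logic that is valid in the four-element chain, e.g., intuitionistic logic itself or $\lo{LC}$.
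\begin{enumerate}
\item[(i)] $\LL+\Lambda$ has the Beth property iff\/ $\LL$ is Euclidean.
\item[(ii)] $\LL+\Lambda$ has the infinite Beth property iff\/ $\LL$ is Euclidean and $\Lambda$ has finite depth.
\end{enumerate}
In particular, the variety of monadic Heyting algebras has the weak ES property, but not the ES property.
\end{theorem}

\begin{proof}
In both items, sufficiency follows from Theorems~\ref{thm:bridge} and~\ref{thm:pos}. If $\LL$ is not Euclidean, then it is contained in $\lo{IS4}$ or in $\lo{ITB}$. In that case, $\LL+\Lambda$ lacks the Beth property, by Theorem~\ref{thm:neg}, and hence also the infinite one. If $\Lambda$ does not have finite depth, then $\LL+\Lambda\subseteq\lo{IS5}+\lo{LC}$, so Theorems~\ref{thm:bridge} and~\ref{thm:tower} rule out the infinite Beth property.
\end{proof}

\section{Further Examples and Applications}\label{sec:further}

\subsection{One-variable fragments}\

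\smallskip

The \emph{constant domain} axiom corresponds to the law
\[
\ax{cd}\quad\Box(\Box a\vee b)\leq\Box a\vee\Box b.
\]

\begin{theorem}\label{thm:cd}
If $\Lambda$ is canonical, then the extension of\/ $\lo{IS5}+\Lambda$ by the constant domain axiom has the Beth property.
\end{theorem}

\begin{proof}
For frames in which $R$ is an equivalence relation, consider the condition
\begin{enumerate}
\item[(F3)] if $x\leq x'$ and $x'Ry'$, then $xRy$ for some $y\leq y'$.
\end{enumerate}
It implies $\ax{cd}$. Indeed, let $x\in\Box(\Box U\cup V)$ and $x\notin\Box U$, and let $x',y',y$ be as in (F3). Then $y\notin\Box U$, since $\Di\Box U=\Box U$. So $y\in V$, whence $y'\in V$. This shows that $x\in\Box V$.

Conversely, if $\B$ satisfies $\ax{t}$, $\ax{5}$ and $\ax{cd}$, then $\B_*$ satisfies (F3). To see this, let $x\subseteq x'$ and $x'Ry'$. Suppose $u\leq u'\vee c$, where $u\in x$ and $u'\notin x$ are closed. By $\ax{cd}$, $u\leq u'\vee\Box c$, so $\Box c\in x$ and $c\in y'$. Thus, $F_x$ is disjoint from the ideal generated by $B\setminus y'$ and the closed elements outside $x$. A prime filter $y$ that separates the two satisfies $xRy$ and $y\subseteq y'$.

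We may therefore repeat the proof of Theorem~\ref{thm:pos}, provided that $\Y$ satisfies (F3). Case~(B) applies, as $N=\{1\}$ is not covered. Let $u\leq u'$ and $u'Sv'$. If $v'\in X$, then (F3) in $\X$ supplies the required point. Suppose $v'=z$. By Lemma~\ref{lem:covered}(ii), $x_0$ contains no closed element other than $1$. The same is then true of $g_0(u')$, and of its subset $g_0(u)$. So $g_0(u)Rx_0$, i.e., $uSz$.
\end{proof}

The \emph{one-variable fragment} of a predicate logic has unary predicate symbols and a single individual variable $x$. Reading $\Box$ and $\Di$ as $\forall x$ and $\exists x$, the intuitionistic fragment is axiomatized by $\lo{IS5}$ \cite{Bul66}. The fragment of first-order G\"odel logic is axiomatized by $\lo{IS5}+\lo{LC}$ with the constant domain axiom \cite{CR15}. Theorems~\ref{thm:main} and~\ref{thm:cd} therefore have the following consequence.

\begin{corollary}
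In intuitionistic predicate logic, and in first-order G\"odel logic, a unary predicate that is implicitly defined by a one-variable sentence has an explicit definition with one variable.
\end{corollary}

\subsection{Local and projective definability}\

\smallskip

The \emph{projective Beth property} demands explicit definitions even when $\varphi$ contains auxiliary variables, which are renamed along with $q$ in the second copy of $\varphi$.

The \emph{local Beth property} of $\LL$ demands that, whenever
\[
(\varphi(\bar p,q)\wedge\varphi(\bar p,q'))\to(q\leftrightarrow q')
\]
belongs to $\LL$, then so does $\varphi(\bar p,q)\to(q\leftrightarrow\psi(\bar p))$ for some $\psi$.

\begin{theorem}
No logic contained in $\lo{IS5}+\lo{LC}$ has the projective Beth property, the local Beth property or Craig interpolation.
\end{theorem}

\begin{proof}
For the projective property, use $\chi$, with $w$ as the auxiliary variable. Corollary~\ref{cor:chi} shows that $q$ is implicitly defined. By Lemma~\ref{lem:tower}, it has no explicit definition in terms of $h,u,a,k$, because $W_0$ is not saturated.

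For the local property, abbreviate $\Di(g\wedge q)$ as $w(q)$, and let $\varphi(a,k,g,q)$ be
\[
\sigma(a,w(q))\wedge\bigl(q\leftrightarrow\delta(a,k,w(q))\bigr).
\]
By Lemma~\ref{lem:sigma}, $\varphi$ satisfies the hypothesis of the local Beth property. In $\X_3^+$, let
\[
a=P_1,\qquad k=G_0,\qquad g=G_1,\qquad q=(H\cap W_0)\cup(G_1\cap W_1).
\]
Then $g\cap q=\{y'_1,z_1\}\cup U_1$, so $w(q)=W_1$. Also, $q$ and $W_0$ have the same intersection with the up-set $H$. By Lemma~\ref{lem:tower}, $\varphi$ holds at both $l_0$ and $l'_0$, while $q$ holds only at $l'_0$. These points belong to the same block, so no formula in $a,k,g$ distinguishes them.

Finally, by Lemma~\ref{lem:sigma}, $\lo{IK}$ contains
\[
\bigl(\sigma(a,w)\wedge\delta(a,k,w)\bigr)\to\bigl(\sigma(a,w')\to\delta(a,k,w')\bigr).
\]
With $a,k$ as above and $w=w'=W_1$, the antecedent holds at $l'_0$ and the consequent fails at $l_0$. So there is no interpolant in $a,k$.
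\end{proof}

The last assertion recovers the failures of interpolation mentioned in the introduction, and extends them to the whole cube.

\subsection{Hypotheses of the main theorem}\

\smallskip

The assumption about the four-element chain cannot simply be deleted from Theorem~\ref{thm:main}. When $\Lambda$ is classical logic, the logics $\LL+\Lambda$ are those of the classical cube, and all fifteen have the Beth property.

Nor does Theorem~\ref{thm:pos} extend to all logics containing $\lo{IS5}$ (compare \cite{Lup02}). Let $\B$ be the three-element chain $0<a<1$, where $\Box a=0$ and $\Di a=1$. This is a simple monadic Heyting algebra. By J\'onsson's Lemma, the subdirectly irreducible members of the variety it generates are, up to isomorphism, $\B$ and its subalgebra on $\{0,1\}$. The identity is the only homomorphism from $\B$ into either of them. So that subalgebra is epic, and the logic of $\B$ lacks the Beth property.

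Canonicity was used only to ensure that $\Y^+$ validates $\Lambda$. We do not know whether $\lo{IS5}+\Lambda$ has the Beth property for every superintuitionistic logic $\Lambda$.

\end{document}
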